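# First-order ferromagnetic-antiferromagnetic transition of dipolar bosons in two-well arrays: exact boundaries and stability against quantum fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar bosons in a stack of double wells form a long-range transverse Ising chain, for which mean-field numerics at one aspect ratio indicate a direct first-order ferromagnetic-antiferromagnetic transition. We prove that this transition occurs in the full many-body ground state, with untruncated couplings and at every aspect ratio. It occurs at any coupling above the mean-field threshold if the number of atoms per layer is large, and for any number of atoms if the coupling is strong. We also obtain the paramagnetic boundary and the first-order line of the mean-field theory exactly, for all dipole orientations, and show that no finite set of periodic patterns exhausts the frustrated region.

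## I. Introduction

Dipole-dipole interactions couple distant lattice sites even when no particles move between them, which makes dipolar gases natural simulators of magnetism [1,2]. The spin may be encoded in the position of a particle within a double well [3], and the anisotropy of the interaction allows the couplings to be tuned by tilting the dipoles [4].

Li, Pang, Xu, Lee, Malomed and Santos [5] proposed a stack of two-well dipolar condensates. By imaginary-time evolution of the mean-field equations, at one aspect ratio, they found paramagnetic (Pa), ferromagnetic (F) and antiferromagnetic (AF) phases, a direct first-order F-AF transition, and a frustrated phase with a period of about five layers. They expected, without proof, that quantum fluctuations would only displace the boundaries.

That expectation is delicate. In one dimension, fluctuations could insert a disordered phase between two orders that no symmetry relates. The rigorous results known to us do not exclude this. Quantum Pirogov-Sinai theory [6,7] requires a weak quantum perturbation and at least exponentially decaying interactions. The stability results of Refs. [8,9] concern weak perturbations of symmetry-related states. At large spin, the classical limit [10] controls energies but not their derivatives, and the method of Ref. [11] requires reflection positivity and a nonzero temperature. Here the couplings follow a power law and have both signs, the transverse field need not be weak, and the temperature is zero.

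In this paper we prove that the transition survives. The main new step is a sequence of weak measurements on successively halved length scales, which locates a domain wall at an energy cost that is small uniformly in the system size. It combines the IMS localization formula [12] with the forbidden-gap strategy for first-order transitions [13].

Section II defines the model. Section III derives the mean-field phases. Section IV treats the quantum problem, and Sec. V gives our conclusions.

## II. The model

We adopt the two-mode, point-like description of Ref. [5], with the on-site interactions tuned to cancel. The layers are a distance $\Delta$ apart along $z$. Each holds $N$ bosons in two wells, separated by $\delta\Delta$ along $x$ and coupled by a hopping rate $J$. The dipoles have moment $d$ and point along an arbitrary unit vector $\mathbf e$.

In units of $d^2/\Delta^3$, two atoms $r$ layers apart interact through $F_0(r)=(1-3e_z^2)/|r|^3$ if their wells are on the same side. Otherwise they interact through $F_1(\pm r)$, where

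$$F_1(r)=(r^2+\delta^2)^{-3/2}-3(re_z+\delta e_x)^2(r^2+\delta^2)^{-5/2}.$$

Define $X_n=(a_{nL}^\dagger a_{nR}+{\rm h.c.})/N$ and $Z_n=(a_{nR}^\dagger a_{nR}-a_{nL}^\dagger a_{nL})/N$, the normalized components of a spin $N/2$. The odd part of $F_1$ multiplies $Z_{n+r}-Z_n$ and cancels in the sum over layers. Up to a constant,

$$\frac{H}{NJ}=-\sum_nX_n+\frac12\sum_{n,n'}W(n-n')Z_nZ_{n'}. \tag{1}$$

Here $W(0)=0$, and otherwise $W(r)=P[2F_0(r)-F_1(r)-F_1(-r)]/4$, with $P=Nd^2/J\Delta^3$. Negative $P$ can be obtained with rotating fields [14].

Rearranging gives $W=\alpha A-\beta B$, with

$$A(r)=\frac1{|r|^3}-\frac1{(r^2+\delta^2)^{3/2}},\qquad B(r)=\frac{3\delta^2}{2(r^2+\delta^2)^{5/2}}, \tag{2}$$

$$\alpha=\frac P2(1-3e_z^2),\qquad \beta=P(e_z^2-e_x^2). \tag{3}$$

Both $A$ and $B$ decay as $r^{-5}$. We assume $(\alpha,\beta)\neq(0,0)$ and write

$$\hat W(k)=2\sum_{r\ge1}W(r)\cos kr,\qquad \lambda=-\min_k\hat W(k).$$

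Since $\hat W$ has zero mean, $\lambda>0$. For $\lambda>1$ we set $m=\sqrt{1-\lambda^{-2}}$.

## III. Ground-state phases

### A. The preferred wave number

We regard $\hat A$, $\hat B$ and $\hat W$ as functions of $c=\cos k$, and denote $d/dc$ by a prime. They are continuously differentiable on $[-1,1]$, because $|d\cos kr/dc|\le r^2$.

**Lemma.** For every $\delta>0$, $\hat A'>0$, and $\rho(c)=\hat B'(c)/\hat A'(c)$ is positive and strictly increasing on $[-1,1]$.

*Proof.* The Gamma integral gives

$$A(r)=\int_0^\infty e^{-tr^2}d\gamma(t),\qquad B(r)=\int_0^\infty f(t)e^{-tr^2}d\gamma(t),$$

where $d\gamma=2\sqrt{t/\pi}\,(1-e^{-t\delta^2})dt$ and $f(t)=t\delta^2/(e^{t\delta^2}-1)$. The function $f$ is positive and strictly decreasing.

As in work on Gaussian lattice sums [15], we use Jacobi's triple product,

$$\theta_t(c)=\sum_{r\in\mathbb Z}e^{-tr^2}e^{ikr}=C_t\prod_{j\ge1}\Big[1+\frac{c}{\cosh((2j-1)t)}\Big],\qquad C_t>0.$$

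With $y_j=1/[c+\cosh((2j-1)t)]>0$, it yields

$$\theta_t'=\theta_t\sum_j y_j>0,\qquad \frac{\theta_t''}{\theta_t'}=\sum_jy_j-\frac{\sum_jy_j^2}{\sum_jy_j}.$$

Hence $\hat A'=\int\theta_t'\,d\gamma>0$, and $\rho(c)$ is the mean of $f$ under the probability measure proportional to $\theta_t'(c)\,d\gamma(t)$.

The derivative of $\theta_t''/\theta_t'$ with respect to $y_i$ is

$$\frac{(\sum_{j\ne i}y_j)^2+\sum_{j\ne i}y_j^2}{(\sum_jy_j)^2}>0,$$

and every $y_i$ decreases with $t$. For $c_1<c_2$, the ratio $\theta_t'(c_2)/\theta_t'(c_1)$ is therefore strictly decreasing in $t$. Two strictly decreasing functions have positive covariance, so reweighting by this ratio raises the mean of $f$. ∎

Let $\rho_\pm=\rho(\pm1)$ and

$$\rho_*=\frac{B(1)+B(3)+B(5)+\cdots}{A(1)+A(3)+A(5)+\cdots}. \tag{4}$$

As $\rho_*=\int\hat B'dc/\int\hat A'dc$, we have $\rho_-<\rho_*<\rho_+$.

Now $\hat W'=\hat A'(\alpha-\beta\rho)$. For $\beta\ge0$ its sign can only change from positive to negative, so the minimum lies at an endpoint. The sign of $\alpha-\rho_*\beta$ decides which one. For $\beta<0$ the sign can only change in the opposite direction. The complete list of minima follows.

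| Region | Couplings | Minimizing $k$ |
|---|---|---|
| F | $\beta\ge0,\ \alpha<\rho_*\beta$, or $\beta<0,\ \alpha\le\rho_+\beta$ | $0$ |
| AF | $\beta\ge0,\ \alpha>\rho_*\beta$, or $\beta<0,\ \alpha\ge\rho_-\beta$ | $\pi$ |
| Coexistence line | $\beta>0,\ \alpha=\rho_*\beta$ | $0$ and $\pi$ |
| Frustrated wedge | $\beta<0,\ \rho_-<\alpha/\beta<\rho_+$ | $\pm k_*$, with $\rho(\cos k_*)=\alpha/\beta$ |

### B. Mean-field phase diagram

Take a ring of even length $L$ with periodized couplings. After minimization over the relative phases, the mean-field energy is obtained from Eq. (1) by $Z_n\to s_n\in[-1,1]$ and $X_n\to\sqrt{1-s_n^2}$. Let $\tilde s_k$ be the unitary Fourier transform of $s_n$.

**Theorem 1.** Let $\delta>0$.

(a) For $\lambda\le1$, the only ground state is $s=0$.

(b) For $\lambda>1$, the ground states are exactly $s_n=\pm m$ in region F, $s_n=\pm(-1)^nm$ in region AF, and all four on the coexistence line. Their energy per layer is $-(\lambda+\lambda^{-1})/2$.

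(c) In the wedge, for $\lambda>1$ and large $L$, every ground state is nonzero. Its structure factor $S(k)=|\tilde s_k|^2/\sum_ns_n^2$ obeys

$$\sum_k[\hat W(k)+\lambda]S(k)<\lambda-1. \tag{5}$$

If $k_*=\pi/2$ and $4$ divides $L$, the ground states are exactly the four translates of $(m,m,-m,-m,\dots)$.

*Proof.* Following the idea of Luttinger and Tisza [16], write

$$E=\sum_nU(s_n)+\frac12\sum_k[\hat W(k)+\lambda]|\tilde s_k|^2,\qquad U(s)=-\sqrt{1-s^2}-\frac\lambda2s^2.$$

The second sum is nonnegative. The function $U$ is minimal only at $0$ if $\lambda\le1$, and only at $\pm m$ otherwise. This proves (a).

For $\lambda>1$, both sums are minimal exactly when $|s_n|=m$ and $\tilde s$ is supported on the minima of $\hat W$. The solutions of these conditions are those listed in (b) and at the end of (c).

In the wedge, a weak cosine modulation with $k$ close to $k_*$ has $E<-L$. Together with $U(s)\ge-1-(\lambda-1)s^2/2$, this gives Eq. (5). ∎

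The boundary of the Pa phase is thus exactly $\lambda=1$. For $\beta>0$, $\lambda=\max\{-\hat W(0),-\hat W(\pi)\}$ has a kink on the coexistence line, so the transition is of first order when $\lambda>1$. It lies where the sum of all odd couplings vanishes, rather than where $W(1)=0$.

By Eq. (5), $S(k)$ concentrates at $\pm k_*$ as $\lambda\downarrow1$. A pattern of period $q$ is therefore excluded near threshold unless $k_*$ is a multiple of $2\pi/q$. Since $k_*$ sweeps all of $(0,\pi)$, no finite set of periodic patterns exhausts the wedge. This resembles the axial next-nearest-neighbor Ising model [17].

### C. Dependence on the tilt

For $\mathbf e=(0,\sin\eta,\cos\eta)$ and $P>0$, one has $\beta\ge0$. The first-order line is $\eta=\eta_*$, $P>P_*$, where

$$\cos^2\eta_*=\frac1{3+2\rho_*},\qquad P_*=\frac{3+2\rho_*}{2\sum_{r=2,4,\dots}[B(r)-\rho_*A(r)]}. \tag{6}$$

For $\delta=1$, the sums of $A$ and $B$ over positive odd $r$ are $0.65245$ and $0.27047$. Over positive even $r$ they are $0.03717$ and $0.02834$. Hence $\eta_*\simeq0.329\pi$ and $P_*\simeq148$, close to the values $0.33\pi$ and $147$ of Ref. [5].

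The text of Ref. [5], however, describes a tilt in the $xz$ plane. In that case $\alpha/\beta=\rho$ requires $\cos^2\eta=(1+2\rho)/(3+4\rho)<1/2$, so $\beta=P\cos2\eta$ has the sign opposite to $P$. That geometry gives frustration for $P>0$ and the first-order line for $P<0$. The diagram of Ref. [5] thus corresponds to a tilt in the $yz$ plane. Both phenomena are accessible with a static field, by choosing the plane of the tilt.

## IV. Quantum fluctuations

We now consider Eq. (1) on the infinite chain at finite $N$. A *ground state* is a state that minimizes the energy per layer among those invariant under translation by two layers. Averaging over translations shows that no other period gives a lower energy.

A *phase* is an extremal ground state. We use two standard facts [18]: every ground state is a mixture of phases, and in a phase $\omega$ the sublattice averages of $Z_n$ converge in mean square to $\omega(Z_n)$.

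The small parameter is

$$\epsilon=\lambda^{-1}\sqrt{2/N}.$$

**Theorem 2.** Fix $\delta>0$ and $\lambda_0>1$. There are positive constants $C$ and $\epsilon_0$, depending only on $\delta$ and $\lambda_0$, with the following properties.

(a) Let $\beta\ge0$, $\lambda\ge\lambda_0$ and $\epsilon\le\epsilon_0$. For every phase $\omega$ there are signs $\sigma_n=\sigma_{n+2}$ such that, for all $n,n'$,

$$|\omega(Z_n)-\sigma_nm|\le C\epsilon^{1/4},\qquad|\omega(Z_nZ_{n'})-\sigma_n\sigma_{n'}m^2|\le C\epsilon^{1/4}. \tag{7}$$

We call the phase F if $\sigma_0=\sigma_1$, and AF otherwise.

(b) If in addition $|\alpha-\rho_*\beta|>C/\sqrt N$, all phases are of the type given by Theorem 1.

(c) Let $\mathbf e=(0,\sin\eta,\cos\eta)$ with $0\le\eta\le\pi/2$, and let $P\ge\lambda_0P_*$ and $P\sqrt N\ge C$. There is a unique angle $\eta_c$ such that all phases are F below it, all are AF above it, and both types coexist at it. It obeys

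$$|\eta_c-\eta_*|\le C/(P\sqrt N).$$

At $\eta_c$, the derivative of the ground-state energy per atom with respect to $\cos^2\eta$ has a jump of magnitude

$$JP\Big\{m^2\sum_{r=1,3,\dots}[3A(r)+2B(r)]+O(\epsilon^{1/4})\Big\}. \tag{8}$$

Part (c) covers every $P>P_*$ at large $N$, and every $N\ge1$ at large $P$.

The proof fills the rest of this section. The constants $C$ (large) and $\kappa$ (small) may change from line to line. They depend only on $\delta$ and $\lambda_0$.

### A. Gradient form of the Hamiltonian

Let $\mu=|\alpha-\rho_*\beta|$. If $\alpha\le\rho_*\beta$, then $W=\mu W_1+\beta W_2$ with $W_1=-A$ and $W_2=\rho_*A-B$. Otherwise we rotate every odd spin by $\pi$ about $X$, which exchanges F and AF. The same formula then holds with $W_1=(-1)^rA$ and $W_2=(-1)^r(\rho_*A-B)$. In both cases $W_2$ sums to zero over positive odd $r$.

For $q=1,2$ define

$$K_q(r)=-\sum_{j\ge1}jW_q(|r|+qj),\qquad |K_q(r)|\le C(1+|r|)^{-3}.$$

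Taking second differences with step $q$ gives

$$|1-e^{iqk}|^2\sum_{r\in\mathbb Z}K_q(r)e^{ikr}=\hat W_q(k)-\hat W_q(0).$$

For $q=2$, the vanishing odd sum is used at $r=0,\pm1$.

By the Lemma, the right-hand side is at least $\kappa(1-c)$ for $q=1$. For $q=2$ it is positive for $|c|<1$, and it has simple zeros at $c=\pm1$ because $\rho_-<\rho_*<\rho_+$. Both convolution matrices $K_q$ are therefore bounded below by $\kappa$.

Moreover, $\lambda=\mu|\hat W_1(0)|+\beta|\hat W_2(0)|$. The numbers $\nu_1=\mu/\lambda$ and $\nu_2=\beta/\lambda$ thus obey $\kappa\le\nu_1+\nu_2\le C$.

To each bond $b=\{n,n+q\}$ assign $v_b=\sqrt{\nu_q}(Z_{n+q}-Z_n)$. Set $K_{bb'}=K_q(n-n')$ for bonds of equal length $q$, and $K_{bb'}=0$ otherwise. For an interval $\Lambda$ define

$$H_\Lambda=\sum_{n\in\Lambda}u_n+\frac12\sum_{b,b'\subset\Lambda}K_{bb'}v_bv_{b'},\qquad u_n=-\frac{X_n}\lambda-\frac{Z_n^2}2+\frac{1+\lambda^{-2}}2.$$

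This is $H/(NJ\lambda)$, up to a constant per layer and bounded boundary terms. It is invariant under reflection of $\Lambda$.

Let $e_0$ be the minimal energy per layer in these units, and put $h_\Lambda=H_\Lambda-e_0|\Lambda|$. A product of coherent states with $\langle Z\rangle=m$ and $\langle X\rangle=1/\lambda$ has the mean-field energy, which is zero here. Hence $e_0\le0$.

### B. Basic estimates

*Energy of defects.* Since $X^2+Z^2\le1+2/N$ and the square root is operator monotone, $X\le\sqrt{1-Z^2}+\sqrt{2/N}$. Therefore

$$u_n\ge\tfrac12\big(\sqrt{1-Z_n^2}-\lambda^{-1}\big)^2-\epsilon\ge\tfrac18(Z_n^2-m^2)^2-\epsilon.$$

In particular $e_0\ge-\epsilon$.

Put $g_n=(Z_n^2-m^2)^2$ for layers and $g_b=v_b^2$ for bonds. Let $G_\Lambda$ be the sum of $g_i$ over all layers and bonds $i$ contained in $\Lambda$. Then

$$h_\Lambda\ge\kappa G_\Lambda-\epsilon|\Lambda|. \tag{9}$$

*Cuts.* Split $\Lambda$ into $\Lambda_1$ and $\Lambda_2$ at a half-integer $p$, and locate each bond at its midpoint. Using $2|v_bv_{b'}|\le g_b+g_{b'}$ and the cubic decay of $K$, we find

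$$\pm(h_\Lambda-h_{\Lambda_1}-h_{\Lambda_2})\le CQ_p,\qquad Q_p=\sum_{i\subset\Lambda}\frac{g_i}{(1+|i-p|)^2}\le C. \tag{10}$$

Filling the chain with independent copies of a state on $\Lambda$ cannot give an energy per layer below $e_0$. Each junction costs at most $C$, so

$$h_\Lambda\ge-C. \tag{11}$$

For a ground state $\omega$, divide Eq. (9) by $|\Lambda|$ and let $\Lambda$ grow. This gives the first bound below. The second follows by tiling the chain with translates of $\Lambda$ and using Eq. (10):

$$\omega(g_i)\le C\epsilon,\qquad \omega(h_\Lambda)\le C\epsilon\quad(|\Lambda|\text{ even}). \tag{12}$$

*Weak measurements.* Let $\chi=(\chi_j)$ be real functions of the $Z_n$ with $\sum_j\chi_j^2=1$. Suppose that the Euclidean vector $\chi$ has Lipschitz constant $L_n$ in $Z_n$. Then

$$\Big\|\sum_j\chi_jh_\Lambda\chi_j-h_\Lambda\Big\|\le2\epsilon\sum_nL_n^2. \tag{13}$$

This is a discrete IMS formula [12]. In the $Z$ basis, the operator on the left has matrix elements

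$$(2\lambda)^{-1}\sum_n(X_n)_{zz'}\|\chi(z)-\chi(z')\|^2.$$

Each $X_n$ has nonnegative entries and norm one, and it changes $Z_n$ by $2/N$. The norm is thus at most $2\sum_nL_n^2/(\lambda N^2)$, which implies Eq. (13).

The measurement with operators $\chi_j$ therefore changes the mean energy by at most this amount. Averaged over outcomes, it leaves the distribution of the $Z_n$ unchanged.

### C. Cutting and joining at small cost

Put $R=\lceil\epsilon^{-1/2}\rceil$.

**Step 1.** *If a state $\phi$ has $\phi(h_\Lambda)\le1$, then any $R$ consecutive cut positions in $\Lambda$ include a "good" one, with $\phi(Q_p)\le C\sqrt\epsilon$.*

Let $I$ consist of the layers of $\Lambda$ within $2R$ of these positions. Cut at both ends of $I$. Applying Eq. (11) outside and Eq. (9) inside gives $\phi(G_I)\le C$.

Now average $\phi(Q_p)$ over the $R$ positions. The terms inside $I$ contribute at most $C\phi(G_I)/R$. The others contribute at most $C\sum_{j\ge R}j^{-2}\le C/R$.

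**Step 2.** *For every interval,*

$$h_\Lambda\ge-C\sqrt\epsilon. \tag{14}$$

For $|\Lambda|\le5R$ this follows from Eq. (9). Otherwise let $\phi$ be a lowest eigenstate of $h_\Lambda$. We may assume that its energy is negative.

Choose good cuts $p$ and $p'$ among the first and last $R$ positions, and let $I$ be the middle piece. Let $Q$ be the part of $Q_p+Q_{p'}$ contained in $I$. By Eqs. (9) and (10),

$$\phi(h_\Lambda)\ge\phi(h_I)-C\sqrt\epsilon,\qquad\phi(Q)\le C\sqrt\epsilon. \tag{15}$$

Choose Lipschitz functions $\chi_\pm$ with $\chi_+^2+\chi_-^2=1$ and $\chi_\pm(z)=0$ for $\pm z\le-m/2$. Use them to measure the signs $\sigma_n$ of the two outermost layers at each end of $I$. Let $\psi$ be the normalized state on $I$ for one outcome. On these four layers,

$$\psi\big((Z_n-\sigma_nm)^2\big)\le C\psi(g_n)\le C\psi(Q).$$

Fill the chain periodically with $\psi$, one extra layer, the mirror image of $\psi$, and another extra layer. Label a given extra layer by $0$. The signs around it satisfy $\sigma_{-1}=\sigma_1$ and $\sigma_{-2}=\sigma_2$. Put that layer in the coherent state with $\langle X_0\rangle=1/\lambda$ and $\langle Z_0\rangle=\sigma_2m$. Then $Z_0$ has variance $\epsilon^2/2$, and $\langle u_0\rangle-e_0\le\epsilon$.

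We estimate the cost (10) of the two cuts next to layer $0$:

- The bonds $\{-2,0\}$, $\{0,2\}$ and $\{-1,1\}$ join equal signs. Each has $\langle g\rangle\le C\psi(Q)+C\epsilon$, and so does layer $0$.
- The bonds $\{0,\pm1\}$ obey the same bound, since $(Z_0-Z_{\pm1})^2\le2(Z_0-Z_{\pm2})^2+2(Z_{\pm2}-Z_{\pm1})^2$.
- The two adjacent copies contribute at most $C\psi(Q)$.
- All other terms lie at distance at least $R$ and contribute at most $C/R$.

The periodic state has energy per layer at least $e_0$. Consequently

$$\psi(h_I)+C\psi(Q)\ge-C\sqrt\epsilon.$$

Averaging over the outcomes and using Eqs. (13) and (15) proves Eq. (14).

**Step 3.** *If $I\subset\Lambda$ is an interval with $|I|\le4R$, then*

$$h_\Lambda\ge\kappa\min(G_I,1)-C\sqrt\epsilon. \tag{16}$$

Take $\kappa\le1$. Then it suffices to test states with $\phi(h_\Lambda)\le1$. Make a good cut within $R$ positions on each side of $I$, omitting it if the end of $\Lambda$ is closer. Apply Eq. (14) to the outer pieces and Eq. (9) to the middle one.

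### D. Locating a domain wall

A *window* $w$ is a set of consecutive layers of one sublattice. Let $M_w$ be the mean of $Z_n$ over $w$, and let $I$ be the smallest interval containing $w$. For every configuration,

$$(m-|M_w|)_+^2\le C\min(G_I,1).$$

Indeed, if the $Z_n$ in $w$ do not take both signs, then $m-|M_w|\le\max_n\sqrt{g_n}/m$. Otherwise $w$ contains either a layer with $|Z_n|\le m/2$ or a pair with $|Z_{n+2}-Z_n|\ge m$. In both cases $G_I\ge\kappa$, since $\nu_1+\nu_2\ge\kappa$.

For windows in $\Lambda$ of at most $2R$ layers, Eq. (16) now gives

$$\kappa(m-|M_w|)_+^2\le h_\Lambda+C\sqrt\epsilon. \tag{17}$$

It remains to extend this control to arbitrarily long windows.

Let $\omega$ be a ground state, and choose $j_0$ with $R\le2^{j_0}<2R$. For any $j_1>j_0$, take $\Lambda$ of length $2^{j_1+1}$, and let $w_{j_1}$ be either of its sublattices.

We select nested windows $w_{j_1}\supset\dots\supset w_{j_0}$, where $w_j$ has $2^j$ layers. Given $w_j$, the candidates for $w_{j-1}$ are its $2^{j-1}+1$ subwindows of half the size. We select one by the measurement

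$$\chi_w^2=\frac{e^{-\tau_j|M_w|}}{\sum_{w'}e^{-\tau_j|M_{w'}|}},\qquad\tau_j=2^{j/3}\epsilon^{-1/4}.$$

*The total energy cost is small.* Differentiation gives

$$\|\partial_{Z_n}\chi\|^2=\tfrac14{\rm Var}\big(\tau_j\,\partial_{Z_n}|M_w|\big),$$

where the variance is taken over $w$ with weights $\chi_w^2$. Hence $L_n\le\tau_j2^{-j}$ for $n\in w_j$, and $L_n=0$ elsewhere.

By Eq. (13), this step raises the mean energy by at most $2\sqrt\epsilon\,2^{-j/3}$, whatever the earlier outcomes. These costs are summable. Together with Eq. (12), the final mean of $h_\Lambda$ is at most $C\sqrt\epsilon$, independently of $j_1$.

Apply Eq. (17) to each final outcome and then use the Cauchy-Schwarz inequality. With $\mathbb E$ denoting the average over outcomes and configurations,

$$\mathbb E|M_{w_{j_0}}|\ge m-C\epsilon^{1/4}. \tag{18}$$

*The selection barely raises the magnetization.* Fix a configuration. The means over the first and last candidates average to $M_{w_j}$, and successive candidates differ by at most $2^{2-j}$. Therefore

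$$\min_w|M_w|\le|M_{w_j}|+2^{2-j}.$$

The weights $\chi_w^2$ form a Gibbs distribution whose entropy is at most $j$. So $\sum_w\chi_w^2|M_w|$ exceeds the minimum by at most $j/\tau_j$.

All the measurements are diagonal. Their joint law is obtained by drawing a configuration from $\omega$ and then drawing the windows with these weights. Summing over $j$ gives

$$\mathbb E|M_{w_{j_0}}|\le\omega(|M_{w_{j_1}}|)+\sum_{j>j_0}\Big(2^{2-j}+\frac j{\tau_j}\Big)\le\omega(|M_{w_{j_1}}|)+C\epsilon^{1/4}.$$

Comparison with Eq. (18) yields, for every $j_1>j_0$,

$$\omega(|M_{w_{j_1}}|)\ge m-C\epsilon^{1/4}. \tag{19}$$

In a phase, the left-hand side tends to $|\omega(Z_n)|$ as $j_1\to\infty$. Equation (12) gives $|\omega(Z_n^2)-m^2|\le C\sqrt\epsilon$, so the variance of $Z_n$ is at most $C\epsilon^{1/4}$. The Cauchy-Schwarz inequality then gives Eq. (7), proving (a).

For (b), work in the frame of Sec. IV A. A phase of the type disfavored by mean-field theory has $\sigma_0\ne\sigma_1$, and hence $\omega(g_{\{0,1\}})\ge\nu_1m^2$ for small $\epsilon_0$. Equation (12) forces $\nu_1\le C\epsilon$, that is, $\mu\le C/\sqrt N$.

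### E. The first-order transition

We return to the original spins and put $\xi=\cos^2\eta$. Then

$$W=\frac P2A-P\xi\,T,\qquad T=\frac32A+B.$$

By the Lemma, $\hat T$ is strictly increasing in $\cos k$. It has zero mean over $k$, so $\hat T(0)>0>\hat T(\pi)$.

It follows that $\lambda=\max\{-\hat W(0),-\hat W(\pi)\}$ is smallest at $\eta_*$, where it equals $P/P_*$. Under the hypotheses of (c), parts (a) and (b) therefore apply for all $\xi\in[0,1]$.

The observable conjugate to $\xi$ is

$$\mathcal T(\omega)=\frac12\sum_{r\ge1}T(r)\,\omega(Z_0Z_r+Z_1Z_{r+1}).$$

By Eq. (7), it equals $m^2\hat T(0)/2+O(\epsilon^{1/4})\ge\kappa$ in F phases. In AF phases it equals $m^2\hat T(\pi)/2+O(\epsilon^{1/4})\le-\kappa$.

Let $\Xi_{\rm F}$ and $\Xi_{\rm AF}$ be the sets of $\xi$ that admit a phase of each type. They cover $[0,1]$ by (a), and (b) gives $1\in\Xi_{\rm F}$ and $0\in\Xi_{\rm AF}$.

Both sets are closed. A weak-* limit of F phases is a ground state with $\mathcal T\ge\kappa$, so its decomposition contains an F phase. The same holds for AF. As $[0,1]$ is connected, the two sets share a point $\xi_c$.

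For ground states $\omega_1$ and $\omega_2$ at $\xi_1<\xi_2$, adding the two variational inequalities gives $\mathcal T(\omega_1)\le\mathcal T(\omega_2)$. An F phase can thus never occur at a smaller $\xi$ than an AF phase. Hence $\xi_c=\cos^2\eta_c$ is unique, with only F phases above it and only AF phases below it.

Since $\mu=P(\tfrac32+\rho_*)|\xi-\cos^2\eta_*|$, part (b) gives the bound on $|\eta_c-\eta_*|$.

Finally, the ground-state energy per atom is a minimum of affine functions of $\xi$. Its one-sided derivatives at $\xi_c$ are $-JP$ times the extreme values of $\mathcal T$ over the phases. Their difference is Eq. (8). This completes the proof of Theorem 2. ∎

The threshold $\lambda=1$ for a macroscopic imbalance is sharp as $N\to\infty$. For $\lambda<1$, use $X\le1+1/N-Z^2/2$ and compare with the state polarized along $X$. This bounds the layer average of $\omega(Z_n^2)$ in any ground state by $2/[N(1-\lambda)]$.

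## V. Conclusions

The direct F-AF transition of dipolar bosons in two-well arrays is a property of the many-body ground state, at every aspect ratio. Under the conditions of Theorem 2, quantum fluctuations displace it by at most $O(1/(P\sqrt N))$, and no intermediate phase appears. At the mean-field level, the Pa boundary, the first-order line and the frustrated wedge are all given by explicit lattice sums.

The constants in Theorem 2 have not been evaluated, so we do not obtain the quantum end point of the first-order line at a given $N$. The full sequence of modulated phases in the wedge, and its fate under quantum fluctuations, also remain open.
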